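\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{On the weak and strong coupling limits of the Curie temperature in dilute systems of localized spins and itinerant carriers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study classical spins diluted on the simple cubic lattice and coupled to itinerant carriers by a local exchange $J$. Small-cluster Monte Carlo simulations and calculations based on an effective Heisenberg Hamiltonian disagree on the Curie temperature of this model at both small and large $J$. We prove upper bounds in both limits for the full model, with no approximation. (i) At weak coupling, for every arrangement of the impurities and every carrier density, spin correlations decay exponentially above a temperature of order $(JS)^2t^{-1}\ln(t/|J|S)$. (ii) At strong coupling, for a partly filled impurity band, they decay exponentially above a temperature of order $t(t/|J|S)^{\ell-1}$, where $\ell$ is the lattice distance at which the impurities percolate. At concentration $x=0.065$ this gives $T_C\le Ct^3/(JS)^2$. (iii) On a cluster of fixed size, the apparent Curie temperature can instead be linear in $J$ at weak coupling and saturate at strong coupling. It then overestimates the true one by an unbounded factor in both limits.
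\end{abstract}
\maketitle

\section{Introduction}

In diluted magnetic semiconductors such as Ga$_{1-x}$Mn$_x$As, a few percent of localized moments order through their coupling to itinerant holes. A calculation of the Curie temperature $T_C$ has to deal at once with dilution, multiple scattering and thermal fluctuations of the spins. Even for the simplest model, the available methods give very different answers.

Full Monte Carlo (MC) simulations keep the carriers and the spins together, but the standard algorithm is limited to small clusters \cite{Alvarez,Popescu}. The two step approach (TSA) computes exchange integrals in the polarized state and then solves a dilute Heisenberg model on a large lattice. With this approach, R.~Bouzerar and G.~Bouzerar \cite{BB} found that $T_C$ is quadratic in the coupling when it is weak and collapses when it is strong. The MC data of Ref.~\cite{Popescu} show neither feature, and Ref.~\cite{BB} attributed this to finite size effects and poor sampling. That argument was made within the TSA. However, the carriers generate many-spin interactions which depend on temperature, and no estimate of the error of the Heisenberg mapping was given. Later studies extended the TSA \cite{BB2,Barthel} or reached larger sizes with an approximate MC update \cite{Pradhan}. To our knowledge, neither limiting behavior has been established for the model itself.

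The Hamiltonian is
\begin{equation}
\mathcal H=-t\sum_{\langle ij\rangle,\sigma}(c^\dagger_{i\sigma}c_{j\sigma}+{\rm h.c.})+JS\sum_{i\in I}n_i\cdot{\bf s}_i .
\end{equation}
The sites form a periodic cubic lattice of side $M$, and $|i-j|$ is the number of lattice steps between $i$ and $j$. Each site of the impurity set $I$ carries a classical unit vector $n_i$, and ${\bf s}_i$ is the carrier spin. We set $t=1$, $h=|J|S/2$ and $\beta=1/T$. The sign of $J$ is removed by $n\to-n$. The one-particle Hamiltonian is
\begin{equation}
H(n)=H_0+V(n),\qquad V(n)=h\sum_{i\in I}P_i\,n_i\cdot\boldsymbol\sigma ,
\end{equation}
where $H_0$ is the hopping and $P_i$ projects on site $i$. A full MC simulation at chemical potential $\mu$ samples the measure
\begin{equation}
\pi(dn)\propto Z(n)\prod_{i\in I}dn_i,\qquad Z(n)=\det\big(1+e^{-\beta(H(n)-\mu)}\big).
\label{measure}
\end{equation}
Averages in $\pi$ are written $\langle\cdot\rangle$. All our results concern this measure.

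\section{Predictions of the full model}

We prove that $|\langle n_i\cdot n_j\rangle|$ decays exponentially, uniformly in $M$. The susceptibility is then bounded at every wave vector, and there is no ferromagnetic, antiferromagnetic or spin glass order. The temperatures below are therefore upper bounds on $T_C$. They are uniform in $\mu$, which may be tuned to any prescribed carrier density within the stated range.

\subsection{Results for weak coupling}

\begin{theorem}
There are absolute constants $C_0$ and $h_0>0$ with the following property. Let $0<h\le h_0$, $M\ge h^{-3}$ and
\begin{equation}
T\ge C_0h^2\ln(1/h).
\end{equation}
Then for every impurity set $I$, every $\mu$ and all $i,j\in I$,
\begin{equation}
|\langle n_i\cdot n_j\rangle|\le h^{-34}\exp\big(-\tfrac12h^{11}|i-j|\big).
\end{equation}
\end{theorem}

In the original units,
\begin{equation}
T_C\le C\,\frac{(JS)^2}{t}\,\ln\frac{t}{|J|S}\qquad(|J|S\ll t).
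\label{weak}
\end{equation}
No assumption is made on the shape of the Fermi surface or on the homogeneity of the dilution. The powers $34$ and $11$ are not optimized. We expect that the logarithm cannot be dropped from a bound of this generality. At $x=1$ and $\mu=0$ the Fermi surface is nested, and the mean field N\'eel temperature of the RKKY model is itself of order $h^2\ln(1/h)$.

Equation~(\ref{weak}) does not follow from an expansion in $V$ that is uniform in the texture. Such an expansion has the parameter $h/T$, which diverges at these temperatures. The proof, in Appendix~A, rests on three facts.
\begin{enumerate}
\item[(i)] The total influence of one spin on all the others is controlled by the local density of states at its site.
\item[(ii)] That density of states is bounded for typical textures of the RKKY Heisenberg model.
\item[(iii)] The heat bath dynamics of the full model is attracted to the dynamics of the RKKY model from any initial texture.
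\end{enumerate}
The Heisenberg model is thus used for comparison only, with a controlled error.

\subsection{Results for strong coupling}

Now let each site belong to $I$ independently with probability $x$, and write $\E$ for the disorder average. Let $x_c(r)$ be the site percolation threshold of $\mathbb Z^3$ when sites at distance at most $r$ are linked. We set $\langle n_i\cdot n_j\rangle=0$ unless $i,j\in I$.

\begin{theorem}
Let $\ell\ge2$ be an integer and $x<x_c(\ell-1)$. There are constants $C_x,c_x,h_x>0$, depending only on $x$ and $\ell$, such that for $h\ge h_x$, $T\ge C_xh^{1-\ell}$ and every $M$,
\begin{equation}
\E\sup_{|\mu|\ge h/2}|\langle n_i\cdot n_j\rangle|\le C_xe^{-c_x|i-j|}.
\end{equation}
\end{theorem}

The proof is in Appendix~B. The condition on $\mu$ covers the impurity band. Indeed, $H(n)$ has $|I|$ eigenvalues within $6$ of $-h$. If $h>12$ and $\mu>-h/2$, each of them is more than half occupied. The condition therefore holds at every temperature when the number $\gamma$ of carriers per impurity is at most $1/2$. Taking the largest admissible $\ell$, we obtain
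\begin{equation}
T_C\le C_x\,t\,\Big(\frac{t}{|J|S}\Big)^{\ell-1}\qquad(|J|S\gg t).
\label{strong}
\end{equation}
This is the order of the effective hopping between two impurities at distance $\ell$. Since $x_c(r)$ is at least the inverse volume of a ball of radius $r$, the exponent grows at least as $x^{-1/3}$ at low concentration.

For the concentration $x=0.065$ of Ref.~\cite{BB}, one can take $\ell=3$. To see this, consider a shortest occupied path whose steps have length at most $2$. Two consecutive steps $s,s'$ must satisfy $|s+s'|\ge3$. The steps are of the types $(1,0,0)$, $(1,1,0)$ and $(2,0,0)$, up to cubic symmetry. The number of allowed steps of each type (column) after a given step (row) is
\begin{equation}
\begin{pmatrix}0&8&5\\4&5&4\\5&8&5\end{pmatrix}.
\end{equation}
This matrix maps $(1,1,\frac43)$ to $(\frac{44}3,\frac{43}3,\frac{59}3)$, so its spectral radius is at most $59/4$. The expected number of such occupied paths of $m$ steps from the origin is thus $O((59x/4)^m)$. Hence $x_c(2)\ge4/59>0.067$, and
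\begin{equation}
T_C\le C\,t^3/(JS)^2\qquad(x=0.065,\ \gamma\le\tfrac12,\ |J|S\gg t).
\label{x065}
\end{equation}

\section{Comparison with available calculations}

According to the comparison in Ref.~\cite{BB}, the MC Curie temperature of Ref.~\cite{Popescu} does not follow the $J^2$ law and appears to saturate at large $J$. Dynamical mean field theory also gives a saturation \cite{CDM}. Equation~(\ref{weak}) excludes any power of $J$ smaller than $2$ in the thermodynamic limit, and Eq.~(\ref{x065}) excludes saturation. The two identical bands of Ref.~\cite{Popescu} replace $Z$ by $Z^2$, which changes only the constants in the proofs. On both points, the objections of Ref.~\cite{BB} are confirmed independently of the TSA.

A suppression of $T_C$ by carrier localization was already seen numerically in Ref.~\cite{Alvarez}. The idea that the coupling at the percolation distance sets $T_C$ goes back to Korenblit, Shender and Shklovskii \cite{KSS}, and was applied to magnetic polarons in Ref.~\cite{KDS}. Theorem~2 proves a bound of this type without assuming a pair interaction.

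The closest rigorous work known to us is that of Kennedy and Lieb \cite{KL}. They proved the absence of order at high temperature in the Falicov-Kimball model, where the classical variable takes two values. For the present model, a high temperature argument based on the norm of the resolvent gives $T_C\le C|J|S$ at weak coupling. Theorem~1 lowers this to second order in $J$. We know of no earlier rigorous bound that vanishes at large $J$ and decays with a percolation exponent.

The theorems have two limitations. First, we have not evaluated the constants, so they do not test an individual data point at intermediate coupling. Second, they are upper bounds. They do not prove that order exists, and they do not decide whether $T_C$ is exactly zero beyond a finite coupling, as found in Ref.~\cite{BB}.

\section{Origin of the disagreement with small clusters}

Both features of the MC data arise when the limit in $h$ is taken before the limit in $M$. Fix the cluster, with $N=M^3$ sites, and let $m=|I|^{-1}\sum_in_i$. Degenerate perturbation theory then gives the limiting weights exactly.

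At weak coupling, put $T=hT'$ and $\mu=-6+h\mu'$. As $h\to0$, only the uniform orbital at the bottom of the band can be occupied. Its two levels are $-6\pm h|I||m|/N+O(h^2)$. Up to a constant factor,
\begin{equation}
Z(n)\to\cosh\frac{\mu'}{T'}+\cosh\frac{|I|\,|m|}{NT'} .
\end{equation}
For $\mu'=0$ there is one carrier on average, as for $8$ impurities at $\gamma=0.125$. Then $\langle m^2\rangle$ goes from $1$ at small $T'$ to $1/|I|$ at large $T'$. The magnetization curve is a function of $T/h$ alone, so an onset temperature $T^*$ read from it is linear in $h$. By Theorem~1, $T^*/T_C$ diverges at least as $1/[h\ln(1/h)]$.

At strong coupling, put $\mu=-h+\mu'$ and let $h\to\infty$ at fixed $T$. The carriers hop only between adjacent impurities, with the double exchange amplitude \cite{AH}. The weight tends to a product over nearest neighbor clusters. An isolated pair with relative angle $\vartheta$ has the weight
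\begin{equation}
\cosh\beta\mu'+\cosh\big(\beta\cos\tfrac\vartheta2\big),
\end{equation}
which favors alignment on the temperature scale $t$. A sample made of single impurities and $N_2$ such pairs has
\begin{equation}
\langle m^2\rangle=\frac1{|I|}+\frac{2N_2}{|I|^2}\langle\cos\vartheta\rangle .
\end{equation}
At $x=0.065$, a fraction $1-(1-x)^6\approx1/3$ of the impurities have an adjacent impurity. With about ten spins, the second term is a visible rise of the magnetization on cooling. It is independent of $J$, so $T^*$ saturates. By Theorem~2, $T^*/T_C$ diverges at least as $h^2$.

\section{Conclusion}

We have bounded the Curie temperature of the full dilute spin-fermion model at both ends of the coupling range. It is at most of order $J^2\ln(1/|J|)$ at weak coupling, for any dilution and filling. At strong coupling it is at most of the order of the hopping at the percolation distance. A cluster of fixed size can miss both laws by an arbitrarily large factor, whatever the number of disorder samples. Matching lower bounds remain open, as does the removal of the logarithm away from nesting.

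\appendix

\section{Proof of Theorem 1}

Put $L=\ln(1/h)$ and $\epsilon=\beta h^2L\le1/C_0$. The letters $C,c$ denote positive absolute constants independent of $C_0$, and $a\lesssim b$ means $a\le Cb$. We take $C_0$ large and then $h_0$ small. Sums over $\omega$ run over the positive Matsubara frequencies $\pi T,3\pi T,\dots$. Since $T\ge h^2$,
\begin{equation}
\sum_\omega\min(\omega^{-1},\omega^{-2})\lesssim\beta L .
\label{sum}
\end{equation}

\subsection{Green's function estimates}

We allow fields $v$ with $|v_i|\le1$, and write $v^{i,w}$ for $v$ with $v_i$ replaced by $w$. Let $G(v;\omega)=(H(v)-\mu-{\rm i}\omega)^{-1}$, with $2\times2$ blocks $G_{ij}$. Let $G_0=G(0;\omega)$, with scalar entries $g_{ij}$. The product formula for $\cosh$ and ${\rm Tr}\,V=0$ give
\begin{equation}
\frac{Z(v)}{Z(0)}=\prod_\omega|\det(1+G_0V)|^2,\qquad
b_i(v):=\frac{\partial\ln Z}{\partial v_i}=2h\sum_\omega{\rm Re}\tr(\boldsymbol\sigma G_{ii}).
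\label{field}
\end{equation}
Given the other spins, $n_i=u$ has density proportional to $e^{U_i(u;n)}$, where
\begin{equation}
U_i(u;n)=\int_0^1u\cdot b_i(n^{i,su})\,ds .
\label{cond}
\end{equation}
We measure the local density of states by
\begin{equation}
\rho_i(v)=\max\Big\{1,\ \sup_{\omega\ge\pi T}\omega\|G(v;\omega)P_i\|^2\Big\},
\end{equation}
where the supremum is over real $\omega$. Since $G$ is normal, $\|P_iG\|=\|GP_i\|$. We need four elementary facts.

(a) Let $\kappa=h^2/20$ and $\omega\ge h^2$. Conjugation by $e^{\kappa|\cdot-i|}$ changes $H$ by at most $6(e^\kappa-1)\le\omega/2$ in norm \cite{CT}. Hence $\|e^{\kappa|\cdot-i|}GP_i\|\le2/\omega$. Let $B_i$ be the ball of radius $R=h^{-3}$ around $i$. By the resolvent identity, setting $v=0$ outside $B_i$ changes $b_i$ by at most $\beta e^{-c/h}$, and changes $\rho_i$ by at most a factor $2$. We call this \emph{truncation}.

(b) We have $\rho_i(0)\lesssim1$. On $\mathbb Z^3$ the density of states is bounded, because its Fourier transform, the cube of the Bessel function $J_0(2s)$, is integrable. For $M\ge h^{-3}$ the periodic images contribute $O(e^{-c/h})$, by the bound in (a).

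(c) If $\omega\ge h\|v'-v\|_\infty$, the resolvent identity gives $\|G(v';\omega)P_i\|\le2\|G(v;\omega)P_i\|$.

(d) Let $\nu$ be the spectral measure of $H(v)-\mu$ at site $i$, of total mass $2$. Suppose that $r\|G(v;r)P_i\|^2\le\rho$ for all $r\ge\eta$, where $\eta\ge h^2$ and $\rho\ge1$. Then $\nu([-r,r])\le4\rho r$ for these $r$. Summing over dyadic $r$,
\begin{equation}
\int\frac{d\nu(E)}{\max(|E|,\eta)}\lesssim\rho L .
\label{dyadic}
\end{equation}

\begin{lemma}
For all $v,v'$,
\begin{equation}
|b_i(v')-b_i(v)|\lesssim\epsilon\,\rho_i(v)\,\|v'-v\|_\infty .
\label{lip}
\end{equation}
Moreover, for $\omega\ge\pi T$, changing $v_i$ alone multiplies $\|G_{ij}\|$ and $\|G_{ji}\|$ by at most $2$.
\end{lemma}

The point of Eq.~(\ref{lip}) is that nothing is assumed about $v'$.

\emph{Proof.} Put $\eta=h\|v'-v\|_\infty$ and $\rho=\rho_i(v)$. For $\omega\ge\eta$, the resolvent identity and (c) give
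\[
\|G_{ii}(v')-G_{ii}(v)\|\le2\eta\min(\rho/\omega,\omega^{-2}).
\]
By Eq.~(\ref{sum}), these frequencies contribute $\lesssim h\eta\rho\beta L$.

Frequencies $\omega<\eta$ exist only if $\eta>\pi T$. For them we bound the contributions to $b_i(v)$ and $b_i(v')$ separately, using
\[
\sum_{\omega<\eta}\frac{|E|}{E^2+\omega^2}\lesssim\frac{\beta\eta}{\max(|E|,\eta)} .
\]
Equation~(\ref{dyadic}) applies to $v$, and also to $v'$ by (c). This gives $h\eta\rho\beta L$ again and proves Eq.~(\ref{lip}).

Next, by (b) and (c), Eq.~(\ref{dyadic}) holds for every $v$ with $\eta=\max(h,\pi T)$ and $\rho\lesssim1$. Therefore
\[
h\|G_{ii}\|\le h\int\frac{d\nu}{|E-{\rm i}\omega|}\lesssim hL\max(1,h/T)\le hL+\epsilon ,
\]
so $h\|G_{ii}\|\le1/4$. A change of $v_i$ adds to $H$ a block $Y$ with $\|Y\|\le2h$. It replaces $G_{ij}$ by $(1+G_{ii}Y)^{-1}G_{ij}$ and $G_{ji}$ by $G_{ji}(1+YG_{ii})^{-1}$. \hfill$\square$

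Since $b_i(0)=0$, the lemma and (b) give $|U_i|\lesssim\epsilon$ for every texture.

\subsection{The RKKY reference model}

The part of $b_i$ linear in $v$ is
\begin{equation}
b_i^0(v)=\sum_kK_{ik}v_k,\qquad K_{ik}=-4h^2\sum_\omega{\rm Re}\,g_{ik}^2 .
\end{equation}
By (b) and Eq.~(\ref{sum}), $\sum_k|K_{ik}|\lesssim\epsilon$. By (a), truncation changes $b_i^0$ by at most $\beta e^{-c/h}$. Let $\pi_0$ be the measure on unit spins $(\xi_i)_{i\in I}$ with weight $\exp(\frac12\sum_{i,k}K_{ik}\xi_i\cdot\xi_k)$. Its conditional potential $U_i^0$ is given by Eq.~(\ref{cond}) with $b_i^0$ in place of $b_i$.

Call $\xi$ \emph{regular at $i$} if, for every $|w|\le1$, the field $v=\xi^{i,w}$ satisfies
\begin{equation}
\rho_i(v)\le C_1,\qquad|b_i(v)-b_i^0(v)|\le C_1\epsilon hL .
\label{regular}
\end{equation}

\begin{lemma}
For a suitable absolute constant $C_1$, the $\pi_0$-probability that $\xi$ is not regular at $i$ is at most $h^{80}$.
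\end{lemma}

We use three published results.
\begin{itemize}
\item[(R1)] A classical Heisenberg model whose coupling matrix has spectrum of width at most $1$ satisfies a logarithmic Sobolev inequality with an absolute constant \cite{BBod}. By Herbst's argument \cite{Ledoux}, a function with Euclidean Lipschitz constant $1$ then exceeds its mean by $u$ with probability at most $e^{-cu^2}$.
\item[(R2)] If all unit linear forms in a centered random vector $\xi$ have such tails, then $\E\,\mathcal N(\xi)\lesssim\E\,\mathcal N(\zeta)$ for every seminorm $\mathcal N$, where $\zeta$ is a standard Gaussian vector. This is Talagrand's comparison inequality (Ref.~\cite{Vershynin}, Sec.~8.6).
\item[(R3)] For $d\times d$ matrices $F_k$ (Ref.~\cite{Tropp}, Theorem 4.1.1),
\[
\E\Big\|\sum_k\zeta_kF_k\Big\|\le\sqrt{2\ln 2d}\,\max\Big(\Big\|\sum_kF_kF_k^*\Big\|,\Big\|\sum_kF_k^*F_k\Big\|\Big)^{1/2}.
\]
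\end{itemize}
The use of (R3) to control a weak random potential down to energies of second order follows Black, Drogin and Hern\'andez \cite{BDH}. In this subsection $\E$ is the average over $\xi$ or $\zeta$.

\emph{Proof.} By truncation we may keep only the spins in $B=B_i\cap I$, and $\ln(2|B|)\lesssim L$. Fix a Matsubara frequency $\omega\le1$ and let $A=((H_0-\mu)^2+\omega^2)^{-1/4}$. Define the seminorms
\[
\mathcal N_1(v)=\|AV(v)A\|,\qquad\mathcal N_2(v)=\|AV(v)G_0P_i\|+\|AV(v)G_0^*P_i\| .
\]

\emph{Lipschitz constants.} Put $e_a=2^a\omega$. Let $\Pi_0$ be the spectral projection on $|H_0-\mu|\le e_0$, and for $a\ge1$ let $\Pi_a$ be the one on $e_{a-1}<|H_0-\mu|\le e_a$. At most $CL$ of them are nonzero. Their diagonal entries $\alpha_a$ do not depend on the site, and $\alpha_a\lesssim e_a$ by (b) and (d). Hence $\|\Pi_a\|_{2\to\infty}\lesssim e_a^{1/2}$, and $\|\Pi_a\|_{2\to4}\lesssim e_a^{1/4}$ by interpolation. Since $\|A^2\Pi_a\|\le2/e_a$, summing over $a$ gives
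\[
\|A\|_{2\to4}\lesssim\omega^{-1/4},\qquad\Big(\sum_k|g_{ki}|^4\Big)^{1/4}\lesssim\omega^{-1/4},\qquad(A^2)_{kk}\lesssim L .
\]
By H\"older's inequality, $|\langle\psi,V(v)\phi\rangle|\le h\|v\|_2\|\psi\|_4\|\phi\|_4$. Both seminorms therefore have Lipschitz constant $\lesssim h\omega^{-1/2}$.

\emph{Gaussian averages.} The Hilbert-Schmidt norm gives
\[
\E\,\mathcal N_2(\zeta)^2\lesssim h^2\sum_k(A^2)_{kk}|g_{ki}|^2\lesssim h^2L/\omega .
\]
For $\mathcal N_1$ it suffices to treat one Pauli component, that is, a scalar diagonal matrix $D$ with entries $\zeta_k$, $k\in B$. For $a\le b$ put $X=\Pi_aD\Pi_b$ and $y=\E\|X\|^2$. We have $\|\E XX^*\|\le\alpha_b$. Let $X'$ be an independent copy of $X$. Then $(X\pm X')/\sqrt2$ are again independent copies, so
\[
\E\|XX^*-\E XX^*\|\le\E\|XX^*-X'X'^*\|\le2\,\E\|XX'^*\| .
\]
Given $X'$, we have $XX'^*=\sum_k\zeta_k\Pi_a|k\rangle\langle k|X'^*$. This series acts between fixed spaces of dimension at most $|B|$. The two sums in (R3) have norms at most $\max_{k\in B}\|X'|k\rangle\|^2$ and $\alpha_a\|X'\|^2$. Each $X'|k\rangle$ is a centered Gaussian vector with mean square norm at most $\alpha_a\alpha_b$. The maximum of their norms thus has mean $\lesssim\sqrt{L\alpha_a\alpha_b}$. We obtain
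\[
y\lesssim\alpha_b+L\sqrt{\alpha_a\alpha_b}+\sqrt{L\alpha_ay},\qquad\text{hence}\qquad y\lesssim e_b+L\sqrt{e_ae_b}.
\]
The $\Pi_b$ are mutually orthogonal, so
\[
\E\Big\|\sum_{b\ge a}A\Pi_aD\Pi_bA\Big\|^2\lesssim\sum_{b\ge a,\ \Pi_b\ne0}\frac{e_b+L\sqrt{e_ae_b}}{e_ae_b}\lesssim\frac L{e_a}.
\]
The same bound holds for the sum over $b>a$, and the remaining blocks are adjoints of these. Summing the square roots over $a$ gives $\E\,\mathcal N_1(\zeta)\lesssim h\sqrt{L/\omega}$.

\emph{Conclusion.} Apply (R2), then (R1) with $u^2=CL$, and a union bound over at most $h^{-2}$ frequencies. Outside an event of probability $h^{80}$,
\[
\mathcal N_1(v),\ \mathcal N_2(v)\lesssim h\sqrt{L/\omega}\le\sqrt\epsilon
\]
for $v=\xi$ and all Matsubara frequencies $\omega\le1$. The Lipschitz bound extends this to every $v=\xi^{i,w}$.

Write $G_0=A\Theta A$ with $\Theta$ unitary. Then $G=A(\Theta^{-1}+AVA)^{-1}A$, and the middle factor has norm at most $2$. Therefore
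\[
\|GP_i\|\le\|G_0P_i\|+2\|A\|\mathcal N_2\lesssim\omega^{-1/2},\qquad
\|(G_0VGVG_0)_{ii}\|\le2\mathcal N_2^2\lesssim h^2L/\omega .
\]
The first bound extends to real $\omega\in[\pi T,1]$, since $\|GP_i\|$ decreases with $\omega$ and consecutive frequencies have ratio at most $3$. It is trivial for $\omega>1$. This bounds $\rho_i$.

Finally, $G-G_0+G_0VG_0=G_0VGVG_0$, and this has norm at most $h^2/\omega^3$ for $\omega>1$. Summing over $\omega$ gives $|b_i-b_i^0|\lesssim h^3\beta L^2=\epsilon hL$. \hfill$\square$

\subsection{Relaxation of the local density of states}

In the heat bath dynamics, each impurity carries a Poisson clock of rate $1$. When the clock rings, the spin is redrawn from its conditional law. We show that atypical textures disappear before we compare two trajectories. This use of a burn-in period is taken from work on graph colorings \cite{DF}.

We need two ways of coupling spins. Consider two smooth potentials on the sphere, bounded by $C\epsilon$ and differing by at most $\Delta$. Their normalized densities $p,q$ lie in $[\frac12,2]$ and satisfy $\|p-q\|_\infty\lesssim\Delta$.
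\begin{itemize}
\item The \emph{maximal coupling} makes the two spins equal except with probability $\lesssim\Delta$.
\item The \emph{transport coupling} keeps them at distance $\lesssim\Delta$ with probability one.
\end{itemize}
For the second we use Moser's construction \cite{Moser}. Solve $\nabla^2\phi=p-q$ on the sphere. The gradient of the Green's function is integrable, so $|\nabla\phi|\lesssim\Delta$. The flow of $\nabla\phi/((1-s)p+sq)$ for $0\le s\le1$ carries $p$ to $q$.

\begin{lemma}
There are an absolute constant $C_2$ and a time $\tau_0\lesssim L^2$ such that the heat bath dynamics of $\pi$, started from any texture, satisfies
\[
\Prob\big(\rho_j(n(s))>C_2\big)\le h^{60}\qquad(j\in I,\ s\ge\tau_0).
\]
\end{lemma}

\emph{Proof.} Run also the heat bath dynamics $\xi(s)$ of $\pi_0$, started in equilibrium, with the same clocks. Use the transport coupling at each ring. Conditionally on the clocks, $\xi(s)$ has law $\pi_0$ at all times. Put $\delta_k=|n_k-\xi_k|\le2$.

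Suppose that $i$ rings while $\xi$ is regular at $i$. Truncation, Eq.~(\ref{lip}) with $v$ the truncation of $\xi^{i,w}$, and Eq.~(\ref{regular}) give
\[
|b_i(n^{i,w})-b_i^0(\xi^{i,w})|\lesssim\epsilon\max_{k\in B_i}\delta_k+\epsilon hL .
\]
The same bound holds for $|U_i-U_i^0|$. After the update we therefore have, with $\delta_*=C\epsilon hL$,
\begin{equation}
\delta_i^{\rm new}-\delta_*\le\tfrac12\Big(\max_{k\in B_i}\delta_k-\delta_*\Big).
\label{halve}
\end{equation}

Let $m=\lceil\log_2(2/h)\rceil$, $\tau_1=160L$ and $\tau_0=m\tau_1$. Consider the impurities within $(m+1)R$ of $j$, of which there are at most $h^{-10}$, during $[s-\tau_0,s]$. We require that:
\begin{enumerate}
\item[(i)] each of them rings in every subinterval of length $\tau_1$;
\item[(ii)] at each of these rings, $\xi$ is regular at the ringing site;
\item[(iii)] $\xi(s)$ is regular at $j$.
\end{enumerate}
Condition (i) fails with probability at most $2mh^{-10}e^{-\tau_1/2}$. By Lemma~2, (ii) or (iii) fails with probability at most $(\tau_0h^{-10}+1)h^{80}$. The total is less than $h^{60}$.

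Assume (i)--(iii), and suppose that $\delta_k(s)>\delta_*+2^{1-m}$ for some $k\in B_j$. By Eq.~(\ref{halve}), just before the last ring of $k$ some site of $B_k$ had $\delta>\delta_*+2^{2-m}$. Going back $m$ times in this way, we stay in the region considered and find $\delta>2$, which is impossible. Hence, throughout $B_j$,
\[
h\delta_k(s)\le h\delta_*+h^2=C\epsilon^2T+h^2\le\pi T .
\]
Truncation, (c) and (iii) now give $\rho_j(n(s))\le16C_1$. \hfill$\square$

\subsection{Decay of correlations}

Run two copies $n,n'$ of the dynamics of $\pi$ from arbitrary textures, with the same clocks and the maximal coupling. Let $d_i$ be the indicator of $n_i\ne n_i'$, and let $p_i(s)$ be its mean. Apply the resolvent identity to $G_{ii}(n^{i,w})-G_{ii}(n'^{\,i,w})$ and use the second part of Lemma~1. An update at $i$ then produces unequal spins with probability at most $\sum_jc_{ij}d_j$, where
\[
c_{ij}=Ch^2\sum_\omega\|G_{ij}(n)\|\,\|G_{ji}(n')\| .
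\]
Writing $\E$ for the average over the dynamics, we have
\begin{equation}
\dot p_i\le-p_i+\E\sum_jc_{ij}d_j .
\label{ode}
\end{equation}
The Cauchy-Schwarz inequality and Eq.~(\ref{sum}) give
\begin{equation}
\sum_ic_{ij}\lesssim\epsilon\sqrt{\rho_j(n)\rho_j(n')} .
\label{ward}
\end{equation}
By (a), for all textures,
\[
c_{ij}\le\bar c_{ij}:=Ch^{-2}e^{-2\kappa|i-j|},\qquad\Gamma:=\max_i\sum_j\bar c_{ij}e^{\kappa|i-j|}\lesssim h^{-8}.
\]

Fix a site $i_0$ and put $a_i=e^{-|i-i_0|/R}$, so that $\sum_ia_i\lesssim h^{-9}$. If $\rho_j(n)$ and $\rho_j(n')$ are at most $C_2$, then $\sum_ia_ic_{ij}\le a_j/2$. Here we use Eq.~(\ref{ward}) for $|i-j|\le R$ and $\bar c$ beyond. In all cases $\sum_ia_ic_{ij}\le\Gamma a_j$. By Lemma~3 and Eq.~(\ref{ode}), the sum $\Sigma=\sum_ia_ip_i$ obeys
\[
\dot\Sigma\le-\Sigma/2+Ch^{43}\qquad(s\ge\tau_0).
\]
With $\tau=\tau_0+104L$ it follows that
\begin{equation}
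p_{i_0}(\tau)\le h^{42}
\label{small}
\end{equation}
for every site $i_0$ and all initial textures.

Equation~(\ref{ode}) also gives $p(s)\le e^{s\bar c}d(0)$, and therefore
\begin{equation}
p_i(s)\le\sum_je^{\Gamma s-\kappa|i-j|}d_j(0).
\label{speed}
\end{equation}
Let $R_1=h^{-11}$, so that $\Gamma\tau\le\kappa R_1/2$. If the initial textures differ somewhere within $R_1$ of $i$, we use Eq.~(\ref{small}). Otherwise we use Eq.~(\ref{speed}). In both cases $p_i(\tau)\le\sum_jQ_{ij}d_j(0)$, where
\[
Q_{ij}=\begin{cases}h^{42},&|i-j|\le R_1,\\e^{-\kappa|i-j|/2},&|i-j|>R_1,\end{cases}
\qquad\sum_jQ_{ij}e^{|i-j|/R_1}\le\tfrac12 .
\]

Now let the initial textures differ only at $k$. For $s\le\tau$, Eq.~(\ref{speed}) and $p_i\le1$ give $p_i(s)\le e^{1-|i-k|/R_1}$. Iterating $Q$ with the Markov property, we find for all $s$
\begin{equation}
p_i(s)\lesssim2^{-s/\tau}e^{-|i-k|/R_1}.
\label{decay}
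\end{equation}

Let $f$ and $f'$ be the same Cartesian component of $n_i$ and $n_j$. Let $f_s,f'_s$ be their expectations at time $s$, as functions of the initial texture. The dynamics is reversible and ergodic, so
\[
{\rm Cov}(f,f')=2\int_0^\infty ds\sum_k\big\langle{\rm Cov}_k(f_s,f'_s)\big\rangle ,
\]
where ${\rm Cov}_k$ is the covariance in the conditional law of $n_k$. Equation~(\ref{decay}) bounds the oscillation of $f_s$ in $n_k$, and likewise that of $f'_s$. Since $\langle n_i\rangle=0$ by rotation invariance,
\[
|\langle n_i\cdot n_j\rangle|\lesssim\tau\sum_ke^{-(|i-k|+|j-k|)/R_1}\lesssim\tau R_1^3\,e^{-|i-j|/2R_1}.
\]
As $\tau\lesssim L^2$, this proves Theorem~1. \hfill$\square$

\section{Proof of Theorem 2}

Constants may now depend on $x$ and $\ell$. A \emph{cluster} is a connected component of $I$ when impurities at distance at most $\ell-1$ are linked. We write $i\leftrightarrow j$ if $i$ and $j$ are in the same cluster. For $x<x_c(\ell-1)$ the cluster size on $\mathbb Z^3$ has an exponential tail \cite{AB}. It stochastically dominates the cluster size on the torus \cite{BS}. We can thus fix $c>0$ and $\chi<\infty$, and then $\lambda>c$, such that for all $M$
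\begin{equation}
\sum_j\Prob(i\leftrightarrow j)\,e^{c|i-j|}\le\chi,\qquad\chi\sum_{s\in\mathbb Z^3\setminus\{0\}}e^{-(\lambda-c)|s|}\le\tfrac12 .
\label{perc}
\end{equation}
We take $h\ge24e^\lambda$. Each cluster is treated exactly, and we expand only in the propagation between clusters.

\subsection{Expansion between clusters}

Restrict $G_0$ to $I$ and split it as $g_{\rm in}+g_{\rm out}$, where $g_{\rm in}$ keeps the entries within a cluster. Then
\[
\det(1+G_0V)=\det(1+g_{\rm in}V)\det(1+\mathcal Tg_{\rm out}),\qquad\mathcal T=V(1+g_{\rm in}V)^{-1}.
\]
The matrix $\mathcal T$ is block diagonal. Its block on a cluster $\mathcal C$ is $V_{\mathcal C}-V_{\mathcal C}G^{\mathcal C}V_{\mathcal C}$, where $G^{\mathcal C}$ is the resolvent of the lattice containing only the impurities of $\mathcal C$. Hence $\|\mathcal T\|\le h+h^2/\omega$, whatever the size of the clusters.

Put $z=\mu+{\rm i}\omega$, so that $|z|\ge\max(h/2,\omega)$. In the series $G_0=-\sum_mH_0^m/z^{m+1}$, only the terms $m\ge\ell$ contribute to $g_{\rm out}$. Let $f$ be constant on clusters, with $|f(j)-f(k)|\le|j-k|$. Bounding row and column sums gives
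\[
\|e^{\lambda f}g_{\rm out}e^{-\lambda f}\|\le2(6e^\lambda)^\ell|z|^{-\ell-1}.
\]
Since $(h+h^2/\omega)|z|^{-2}\le6/\omega$, it follows that
\begin{equation}
\|e^{\lambda f}\mathcal Tg_{\rm out}e^{-\lambda f}\|\le\theta/\omega,\qquad\theta=12(6e^\lambda)^\ell(2/h)^{\ell-1}.
\label{theta}
\end{equation}
The same bound holds after restriction to any union of clusters. For $C_x$ large, $\varepsilon=\theta/T$ is as small as we wish. By Eq.~(\ref{field}),
\begin{equation}
Z(n)=e^{\Phi(n)}\prod_{\mathcal C}Z_{\mathcal C}(n_{\mathcal C}),\qquad
\Phi=2\,{\rm Re}\sum_\omega\sum_{k\ge2}\frac{(-1)^{k+1}}k{\rm Tr}(\mathcal Tg_{\rm out})^k ,
\end{equation}
up to a constant factor. Each $Z_{\mathcal C}$ is positive and rotation invariant. The term $k=1$ is absent because $\mathcal Tg_{\rm out}$ has no diagonal blocks.

\subsection{Decomposition into local terms}

Let $I_{i,r}$ be the union of the clusters that lie entirely within distance $r$ of $i$. It is determined by the occupations in the ball of radius $r+\ell$ around $i$. Let $Y_r$ be the restriction of $\mathcal Tg_{\rm out}$ to $I_{i,r}$, and set
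\[
\phi_{i,r}=2\,{\rm Re}\sum_\omega\sum_{k\ge2}\frac{(-1)^{k+1}}k\tr(Y_r^k)_{ii},\qquad\psi_{i,r}=\phi_{i,r}-\phi_{i,r-1}.
\]
Here $\phi_{i,r}=0$ if $i\notin I_{i,r}$, and $\phi_{i,-1}=0$. Then $\Phi=\sum_i\sum_{r\ge0}\psi_{i,r}$, a finite sum. Each $\psi_{i,r}$ is a rotation invariant function of the spins in $I_{i,r}$.

For $j\in I_{i,r}$, let $f(j)$ be the least total length of the jumps needed to go from $i$ to $j$ within $I_{i,r}$, when motion inside a cluster is free. Call a cluster of $I_{i,r}$ \emph{new} if it is not in $I_{i,r-1}$. Let $D_{i,r}$ be the minimum of $f$ on the new clusters. If there is none, or if $i\notin I_{i,r}$, put $D_{i,r}=\infty$; in these cases $\psi_{i,r}=0$. We claim that
\begin{equation}
|\psi_{i,r}|\le a_{i,r}:=C\varepsilon^2e^{-\lambda D_{i,r}},\qquad\E\,e^{-\lambda D_{i,r}}\le2\chi e^{-cr}.
\label{local}
\end{equation}

If the cluster of $i$ is new, then $D_{i,r}=0$, and the first bound follows from $\sum_\omega(\theta/\omega)^2\le C\varepsilon^2$. Otherwise let $P$ project on the new clusters. Decomposing paths at their first visit to a new cluster gives
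\[
(Y_r^k-Y_{r-1}^k)_{ii}=\sum_{p=1}^{k-1}P_iY_r^{k-p}\,PY_rY_{r-1}^{p-1}P_i .
\]
By Eq.~(\ref{theta}), each term has norm at most $(\theta/\omega)^ke^{-\lambda D_{i,r}}$. Summing over $k$ and $\omega$ proves the first bound.

For the second, note that a new cluster contains a site at distance exactly $r$ from $i$. An optimal route to it visits distinct clusters. It therefore gives connections $u_0\leftrightarrow u_0',\dots,u_m\leftrightarrow u_m'$ on disjoint sets of sites, with $u_0=i$, $|u_m'-i|=r$ and $D_{i,r}=\sum_k|u_k'-u_{k+1}|$. By the van den Berg-Kesten inequality \cite{BK}, the probability of disjoint occurrence is at most the product of the probabilities. The triangle inequality and Eq.~(\ref{perc}) then give
\[
e^{cr}\,\E\,e^{-\lambda D_{i,r}}\le\chi\sum_{m\ge0}2^{-m}=2\chi .
\]

\subsection{Percolation bound}

We use a random cluster representation \cite{ES}, as is done for other disordered magnets in the Griffiths regime \cite{GHM}. For each index $\alpha=(i,r)$ write
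\[
e^{\psi_\alpha}=e^{-a_\alpha}\big[1+(e^{\psi_\alpha+a_\alpha}-1)\big].
\]
Expand the product over $\alpha$, and call $\alpha$ \emph{open} when the second term, which is nonnegative, is chosen. Given the spins, the indices are open independently, with probabilities at most $2a_\alpha$. Given $I$, the open set is thus dominated by an independent family with probabilities $\min(1,2a_\alpha)$. This family does not depend on $\mu$.

Given the open set, join the clusters that belong to a common open support $I_\alpha$. The resulting groups of spins are independent, and each has a rotation invariant law. Hence $|\langle n_i\cdot n_j\rangle|$ is at most the probability that $i$ and $j$ lie in the same group. Supports are unions of whole clusters. So in that event either $i\leftrightarrow j$, or $i$ and $j$ are joined by a chain of intersecting open supports.

We now average over $I$ in the dominating family. By Eq.~(\ref{local}), $\alpha=(k,r)$ is open with probability at most $q_r=C\varepsilon^2e^{-cr}$. This event depends only on an auxiliary random variable of its own and on the occupations in the ball $\hat B_\alpha$ of radius $r+\ell$ around $k$.

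Among the chains of intersecting balls $\hat B_\alpha$ with open indices that join $i$ to $j$, choose one with the fewest members. Its nonconsecutive balls are disjoint. For a fixed chain with this property, the odd members are independent, and so are the even members. The probability that all are open is at most the geometric mean of the two products, namely $\prod\sqrt{q_r}$.

To count chains, choose a point in each intersection of consecutive balls. Given one point and the radius $r$, there are at most $C(r+\ell)^6$ choices for the next center and the next point. The two points are at most $2(r+\ell)$ apart. The probability of a chain from $i$ to $j$ is therefore at most
\[
e^{-c|i-j|/8}\sum_{m\ge1}\Big[C\varepsilon\sum_{r\ge0}(r+\ell)^6e^{-cr/2}e^{c(r+\ell)/4}\Big]^m\le e^{-c|i-j|/8}
\]
for small $\varepsilon$. Adding $\Prob(i\leftrightarrow j)\le\chi e^{-c|i-j|}$ proves Theorem~2. \hfill$\square$

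\end{document}
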